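\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\V}{\mathscr{V}}
\newcommand{\uV}{\underline{\mathscr{V}}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
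\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kl}{\mathsf{K}}
\newcommand{\thy}{\mathsf{t}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\FinCard}{\mathrm{FinCard}}
\newcommand{\stt}{\mathbin{\tilde{*}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{\large\textbf{Enriched commutants via projections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs, under the original hypotheses, of Lucyshyn-Wright's
principal results on commutants of $\V$-enriched $\J$-theories: their existence
and universal property, the agreement of commutation for theories with Kock's
commutation for monads, and the coincidence of finitary and absolute commutants
over $\Set$. Commutation does not depend on how products of arities are chosen,
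and for a strictly unital choice the comparisons of cotensors in the original
proof are replaced by one identity between projections. We also show that the
$\J$-ary and absolute commutants agree exactly when the latter is $\J$-ary, and
that this can fail for abelian groups.
\end{abstract}

\section{Introduction}

Given operations $\mu:S^J\to S$ and $\nu:S^K\to S$ on a set $S$, there are two
ways of reducing a $J\times K$ array of elements of $S$ to a single element: we
can apply $\mu$ to the columns and then $\nu$ to the results, or $\nu$ to the
rows and then $\mu$. The operations \textit{commute} if the outcomes always
agree. Thus $\nu$ commutes with all the operations of an algebra $S$ just when
it is a homomorphism $S^K\to S$. Such operations form an algebraic theory, an
instance of Wraith's \textit{commutant} \cite{Wr}.

Lucyshyn-Wright \cite{Cmt} extended this notion to theories enriched in a
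symmetric monoidal closed category $\V$, with arities in a possibly large system
$\J\hookrightarrow\V$. He defines the commutant $\sT^\perp_A$ of a morphism of
$\J$-theories $A:\sT\to\sU$ by means of objects of homomorphisms, and he defines
commutation separately, by means of Kronecker products. His central theorem
relates the two:
\begin{enumerate}
\item[(a)] The commutant exists if $\V$ has equalizers and $(\ob\J)$-indexed
intersections of strong subobjects. Whenever it exists it is a strong subtheory
of $\sU$, and the morphisms that factor through it are precisely those that
commute with $A$ \cite[7.2, 7.5, 7.8]{Cmt}.
\end{enumerate}
Two further theorems carry this over to monads:
\begin{enumerate}
\item[(b)] For eleutheric $\J$, two morphisms of $\J$-theories commute if and
only if the associated morphisms of monads commute in the sense of Kock
\cite[10.5]{Cmt}.
\item[(c)] For finitary monads on $\Set$, the commutant formed with finite
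arities is also the \textit{absolute} commutant, formed with all arities
\cite[10.13]{Cmt}.
\end{enumerate}
In the present paper we prove all three (\ref{thm:main}, \ref{thm:kock},
\ref{thm:finitary}). We use the definitions of \cite{Cmt} but none of its
results. Beyond basic enriched category theory, we rely only on the setting of
\cite{Alg} and its equivalence between theories and monads, which is needed in
order to state (b) and (c).

Much of the work in \cite{Cmt} comes from the presence of three families of
cotensors in a theory, called left, right, and designated, which must repeatedly
be compared \cite[2.5--2.7, 5.6, 6.1--6.3, 9.4]{Cmt}. We avoid this by first
observing that commutation is unchanged when each $J\otimes K$ is replaced by an
isomorphic object $JK$ (\ref{lem:indep}). One such replacement shows that
commutation is symmetric. Another lets us assume that $IK=K$ and $JI=J$, and
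then the cotensor by $K$ of a projection $\pi_x:J\to I$ is itself a projection:
\[ \pi_xK=p_x\;:\;JK\longrightarrow K. \]
This identity gives both the reduction to single-output operations
(\ref{lem:coord}) and the link between homomorphisms and commutation
(\ref{prop:wedge}), from which (a) follows. For (b), we read off Kock's maps
from Kleisli composition and extend from $\J$ to $\V$ one variable at a time.
This replaces a three-dimensional pasting argument and an appeal to
\cite[6.2.5]{PhD}. The same extension step shows that the absolute commutant
restricts on $\J$ to the $\J$-ary one (\ref{prop:restrict}), so that (c) reduces
to the fact that a subfunctor of a finitary set functor is finitary. It also
yields an example in which the two commutants differ (\ref{exa:quat}), a
possibility raised in \cite[10.12]{Cmt}.

The closest earlier work is \cite{Cmt} itself, to which we owe the ideas of
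relating commutation to homomorphisms in this generality and of reducing Kock's
condition to $\J$ by Kan extension. Testing against projections is the classical
method for Lawvere theories; see \cite{Cvx}, where the $\Set$-based case is
treated separately. Our point is that this method never repeats or discards a
variable, so that it remains valid in the internal language of $\V$ \cite{MRA}.
The relation between Kock's maps and interchange in a Kleisli category is
familiar from premonoidal categories \cite{PR} and centres of strong monads
\cite{CLZ}. Garner and L\'opez Franco \cite{GL} treat commutation and
centralizers by a different route, through duoidal categories, and the theory of
\cite{Cmt} is developed further in \cite{Bif}.

\section{Some basic notions}

\begin{Par}[\textbf{Variables}]
Let $(\V,\otimes,I)$ be a symmetric monoidal closed category, with associated
$\V$-category $\uV$. No limits or colimits are assumed. We describe morphisms of
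$\V$ by expressions in variables, as in \cite{MRA}. An expression with values in
$Y$, in which each of the variables $x_1\in X_1,\dots,x_n\in X_n$ occurs exactly
once, denotes a morphism $X_1\otimes\dots\otimes X_n\to Y$. Substitution denotes
composition, $f(x)$ denotes evaluation, and $x\mapsto t$ denotes the transpose
of $t$ in the variable $x$. An equation between expressions in the same
variables asserts that two morphisms of $\V$ are equal, the factors of their
domains being matched by the symmetry.

For instance, writing composition in a $\V$-category as $g\cdot f$, the equation
$A(g\cdot f)=A(g)\cdot A(f)$ is exactly the composition axiom for a
$\V$-functor. A \textbf{generalized element} $\nu:W\to Y$ is regarded as an
expression with its own variable in $W$, which we suppress.
\end{Par}

\begin{Par}[\textbf{Cotensors}]\label{par:cot}
Let $\sC$ be a $\V$-category. A morphism $X\to\sC(P,C)$, written $x\mapsto c_x$,
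is a \textbf{cotensor counit} if the induced morphism
$\sC(D,P)\to\uV(X,\sC(D,C))$ is invertible for every $D$. By the Yoneda lemma,
this says that each expression $f_x\in\sC(D,C)$, in $x$ and some other
variables, equals $c_x\cdot f$ for a unique $f\in\sC(D,P)$ in those other
variables. In particular we may \textbf{cancel} $c_x$: if
$c_x\cdot f=c_x\cdot g$ then $f=g$.
\end{Par}

\begin{Par}[\textbf{Ends and joint equalizers}]\label{par:ends}
For $\V$-functors $P,Q:\sT\to\sC$, a \textbf{wedge} from $P$ to $Q$ with vertex
$W$ is a family $w_J:W\to\sC(PJ,QJ)$ such that
\[ w_{J'}\cdot P(\mu)=Q(\mu)\cdot w_J\qquad(\mu\in\sT(J,J')). \]
The end $\int_J\sC(PJ,QJ)$, if it exists, is the vertex of a universal wedge
\cite[\S\S 2.1, 2.2]{Ke}.

A \textbf{joint equalizer} of a family of parallel pairs with common domain is a
universal morphism $\iota$ equalizing all of them. It is a \textbf{strong
monomorphism}: it is monic, and if $e$ is epic and $g\circ e$ factors through
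$\iota$, then $g$ equalizes each pair and so factors through $\iota$. It can be
constructed as the intersection of the equalizers of the pairs, when these
limits exist.
\end{Par}

\begin{Par}[\textbf{Theories}]
A \textbf{system of arities} is a fully faithful symmetric strong monoidal
$\V$-functor $j:\J\to\uV$. As in \cite[3.8, 3.9]{Alg} and \cite{Cmt}, we take it
without loss of generality to be the inclusion of a full sub-$\V$-category that
contains $I$ and is closed under $\otimes$; closure up to isomorphism will
suffice. A \textbf{$\J$-theory} is a $\V$-category $\sU$ with an
identity-on-objects $\V$-functor $\upsilon:\J^\op\to\sU$ that preserves
cotensors by objects of $\J$. A \textbf{morphism}
$A:(\sT,\tau)\to(\sU,\upsilon)$ is a $\V$-functor with $A\tau=\upsilon$. It
exhibits $\sT$ as a \textbf{strong subtheory} if each component
$A_{JK}:\sT(J,K)\to\sU(J,K)$ is a strong monomorphism.
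\end{Par}

\begin{Par}[\textbf{Projections}]\label{par:proj}
For all $J,K\in\ob\J$ choose a \textbf{pairing}, that is, an object $JK$ of $\J$
with an isomorphism $J\otimes K\to JK$, written $\pr xy$. For variables $x\in J$
and $y\in K$, define
\[
\pi_x=\upsilon(x)\in\sU(J,I),\qquad
p_x=\upsilon\pr x-\in\sU(JK,K),\qquad
q_y=\upsilon\pr -y\in\sU(JK,J),
\]
where the first formula uses $J\cong\uV(I,J)$. Morphisms of theories preserve
these projections. The $\V$-functoriality of $\upsilon$ gives
$\pi_y\cdot\upsilon(f)=\pi_{f(y)}$ for $f\in\uV(K,J)$, and hence
\begin{equation}\label{eq:square}
\pi_y\cdot p_x=\pi_{\pr xy}=\pi_x\cdot q_y .
\end{equation}

The morphisms $\pi,p,q$ are cotensor counits in $\J^\op$, and therefore in every
$\J$-theory. Conversely, an identity-on-objects $\V$-functor
$\upsilon:\J^\op\to\sU$ is a $\J$-theory as soon as each $\pi$ is a cotensor
counit. Indeed, by \eqref{eq:square} the composite
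\[ \sU(L,JK)\longrightarrow\uV(J,\sU(L,K))
   \xrightarrow{\ \sim\ }\uV(J,\uV(K,\sU(L,I))) \]
induced by $p_x$ and $\pi_y$ is then the isomorphism induced by $\pi_{\pr xy}$,
so its first factor is invertible.
\end{Par}

\section{Commutation and projections}

Let $(\sU,\upsilon)$ be a $\J$-theory, and let $\mu$ and $\nu$ be generalized
elements of $\sU(J,J')$ and $\sU(K,K')$, respectively.

\begin{Def}
The cotensor counits $p$ and $q$ determine $\V$-endofunctors $J(-)$ and $(-)K$
of $\sU$. Explicitly, $J\nu\in\sU(JK,JK')$ and $\mu K\in\sU(JK,J'K)$ are the
unique solutions of
\begin{equation}\label{eq:whisker}
p_x\cdot(J\nu)=\nu\cdot p_x,\qquad\qquad q_y\cdot(\mu K)=\mu\cdot q_y .
\end{equation}
The \textbf{Kronecker products} of $\mu$ and $\nu$ are
\[ \mu*\nu=(J'\nu)\cdot(\mu K),\qquad\qquad\mu\stt\nu=(\mu K')\cdot(J\nu). \]
When they are equal, we say that $\mu$ and $\nu$ \textbf{commute} and write
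$\mu\perp\nu$. For the pairings $JK=J\otimes K$ this is \cite[5.1]{Cmt}.
\end{Def}

\begin{Lem}\label{lem:indep}
The relation $\perp$ is independent of the chosen pairings, and it is symmetric.
\end{Lem}
\begin{proof}
Write $J\bullet K$, $p^\bullet$, $q^\bullet$, and so on, for a second choice.
Applying $\upsilon$ to the isomorphisms $J\bullet K\cong J\otimes K\cong JK$
gives isomorphisms $\theta:JK\to J\bullet K$ in $\sU$ with
$p^\bullet_x\cdot\theta=p_x$ and $q^\bullet_y\cdot\theta=q_y$. Then
$\theta\cdot(J\nu)=(J\bullet\nu)\cdot\theta$, since composing either side with
$p^\bullet_x$ gives $\nu\cdot p_x$. Likewise
$\theta\cdot(\mu K)=(\mu\bullet K)\cdot\theta$. So the change of pairings
conjugates both Kronecker products by $\theta$ and does not affect their
equality.

Now take $J\bullet K=KJ$, with $\pr xy^\bullet=\pr yx$. This exchanges the roles
of $p$ and $q$, so the new Kronecker products of $\mu$ and $\nu$ are
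$\nu\stt\mu$ and $\nu*\mu$. Symmetry follows.
\end{proof}

\begin{Par}[\textbf{Strictly unital pairings}]\label{par:unital}
From now on we take $IK=K$ and $JI=J$, paired by the unit isomorphisms of $\V$,
which agree when $J=K=I$. On $IK$ the counit $p$ is then the identity of $K$,
and $q_y=\pi_y$; symmetrically for $JI$. Hence
\begin{equation}\label{eq:key}
I\nu=\nu,\qquad\mu I=\mu,\qquad\pi_xK=p_x,\qquad J\pi_y=q_y .
\end{equation}
For the third equation, $\pi_xK$ is by definition the unique $h$ with
$\pi_y\cdot h=\pi_x\cdot q_y$, and $h=p_x$ is a solution by \eqref{eq:square}.
The fourth is its mirror image.
\end{Par}

\begin{Lem}\label{lem:coord}
\leavevmode
\begin{enumerate}
\item For new variables $x\in J'$ and $y\in K'$,
\[ \mu\perp\nu\quad\Longleftrightarrow\quad(\pi_x\cdot\mu)\perp\nu
   \quad\Longleftrightarrow\quad\mu\perp(\pi_y\cdot\nu). \]
\item $\upsilon(f)\perp\nu$, where $f\in\uV(J',J)$.
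\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{eq:key} and functoriality, $p_x\cdot(\mu K)=(\pi_x\cdot\mu)K$, and
likewise for $K'$. Therefore
\begin{align*}
p_x\cdot(\mu*\nu)&=\nu\cdot p_x\cdot(\mu K)=(\pi_x\cdot\mu)*\nu,\\
p_x\cdot(\mu\stt\nu)&=p_x\cdot(\mu K')\cdot(J\nu)=(\pi_x\cdot\mu)\stt\nu .
\end{align*}
Since $p_x$ can be cancelled, the first equivalence holds, and the second
follows by symmetry. For 2, as $\pi_x\cdot\upsilon(f)=\pi_{f(x)}$, it suffices
by 1 to show that $\pi_z\perp\nu$ for a variable $z\in J$. By \eqref{eq:key}
this says $\nu\cdot p_z=p_z\cdot(J\nu)$, which is \eqref{eq:whisker}.
\end{proof}

\begin{Def}
For a morphism of $\J$-theories $A:\sT\to\sU$, write $A\perp\nu$ if
$A_{JJ'}\perp\nu$ for all $J,J'$. We say that $A$ \textbf{commutes with} a
morphism $B:\sS\to\sU$ if $A\perp B_{KK'}$ for all $K,K'$.
\end{Def}

\begin{Cor}\label{cor:single}
$A\perp\nu$ if and only if $A_{JI}\perp\nu$ for all $J$. Hence $A$ commutes with
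$B$ if and only if $A_{JI}\perp B_{KI}$ for all $J,K$.
\end{Cor}
\begin{proof}
The first claim follows from \ref{lem:coord}, since
$\pi_x\cdot A(\mu)=A_{JI}(\pi_x\cdot\mu)$ for $\mu\in\sT(J,J')$. For the second,
apply the first to $A$ and then, by symmetry, to $B$.
\end{proof}

\section{Commutants}

Fix a morphism of $\J$-theories $A:\sT\to\sU$.

\begin{Def}\label{def:commutant}
For $K\in\ob\J$, the pointwise cotensor $[K,A]:\sT\to\sU$ is given by
$J\mapsto JK$ and $\mu\mapsto A(\mu)K$. The \textbf{commutant} $\sT^\perp_A$ has
the objects of $\J$, and its homs are the objects of homomorphisms from $[K,A]$
to $[K',A]$,
\[ \sT^\perp_A(K,K')=\int_{J\in\sT}\sU(JK,JK'). \]
Composition is componentwise, and the projections $K\to\sT^\perp_A(K,I)$ are
given by the pointwise counits $q_y$. The commutant is said to \textbf{exist} if
all these ends do.

This is \cite[7.1]{Cmt}, where any cotensors of $J$ by $K$ may be used that
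reduce to $(K,\pi)$ for $J=I$ and to the identity for $K=I$. Ours do so by
\ref{par:unital}. Another such choice changes $[K,A]$ only by an isomorphism
whose component at $I$ is the identity.
\end{Def}

\begin{Prop}\label{prop:wedge}
The assignment $w\mapsto w_I$ is a bijection, natural in $W$, from wedges
between $[K,A]$ and $[K',A]$ with vertex $W$ to morphisms $\nu:W\to\sU(K,K')$
with $A\perp\nu$. Its inverse is $\nu\mapsto(J\nu)_J$.
\end{Prop}
\begin{proof}
The wedge condition is
\begin{equation}\label{eq:wedge}
w_{J'}\cdot(A(\mu)K)=(A(\mu)K')\cdot w_J\qquad(\mu\in\sT(J,J')).
\end{equation}
Substituting $\mu=\pi_x$ and using \eqref{eq:key}, we get
$w_I\cdot p_x=p_x\cdot w_J$, that is, $w_J=Jw_I$. So every wedge has the form
$(J\nu)_J$, and necessarily $\nu=I\nu=w_I$. For a family of this form,
\eqref{eq:wedge} reads $A(\mu)*\nu=A(\mu)\stt\nu$.
\end{proof}

\begin{Thm}\label{thm:main}
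Let $\J$ be any system of arities and $A:\sT\to\sU$ a morphism of $\J$-theories.
\begin{enumerate}
\item $\sT^\perp_A$ exists provided that $\V$ has equalizers and
$(\ob\J)$-indexed intersections of strong subobjects.
\item Whenever $\sT^\perp_A$ exists, it is a $\J$-theory, and evaluation at $I$
makes it a strong subtheory $\iota:\sT^\perp_A\hookrightarrow\sU$.
\item In that case, a morphism $B:\sS\to\sU$ commutes with $A$ if and only if it
factors through $\iota$, and the factorization is unique.
\end{enumerate}
\end{Thm}
\begin{proof}
By \ref{prop:wedge}, the end $\sT^\perp_A(K,K')$ is the same thing as a
universal morphism $\nu$ into $\sU(K,K')$ with $A\perp\nu$. By \ref{cor:single},
this is a joint equalizer of the pairs
\[ \sU(K,K')\rightrightarrows\uV\bigl(\sT(J,I),\,\sU(JK,K')\bigr)
   \qquad(J\in\ob\J) \]
obtained by transposing $A(\mu)*\nu$ and $A(\mu)\stt\nu$ in $\mu$. In view of
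\ref{par:ends}, this proves 1.

Suppose that the ends exist. Evaluation at $I$ is an identity-on-objects
$\V$-functor $\iota$ whose components are these joint equalizers, and so are
strong monomorphisms. Consequently an identity-on-objects $\V$-functor $F$ into
$\sU$ lifts along $\iota$ if and only if $A\perp F_{KK'}$ for all $K,K'$, and
the lift is unique.

By \ref{lem:coord}(2) and symmetry, $\upsilon$ lifts. The resulting projections
are the wedges $J\pi_y=q_y$ specified in \ref{def:commutant}. To see that they
are cotensor counits, let $\rho_y\in\sU(K,I)$ be an expression in $y\in K'$ and
other variables, with $A\perp\rho_y$. Then $\rho_y=\pi_y\cdot\nu$ for a unique
$\nu\in\sU(K,K')$, and $A\perp\nu$ by \ref{lem:coord}(1). This is the condition
in \ref{par:cot}, so 2 follows by \ref{par:proj}.

For 3, take $F=B$. A lift of $B$ is automatically a morphism of theories, since
the lift of $\upsilon$ is unique.
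\end{proof}

\begin{Cor}[cf.\ {\cite[8.6]{Cmt}}]
If every $\J$-theory over $\sU$ has a commutant, then $(-)^\perp$ is a
contravariant endofunctor of the category of $\J$-theories over $\sU$ and is
adjoint to itself on the right.
\end{Cor}
\begin{proof}
There is exactly one morphism $\sS\to\sT^\perp$ over $\sU$ if $\sS$ and $\sT$
commute, and none otherwise. This condition is symmetric in $\sS$ and $\sT$ and
stable under precomposition in each.
\end{proof}

\begin{Rem}
The same method shows that, under the hypothesis of \ref{thm:main}(1), the
$\V$-category of $\sT$-algebras in any $\sC$ exists \cite[4.11]{Cmt}. Let
$P,Q:\sT\to\sC$ preserve $\J$-cotensors. For $\nu:W\to\sC(PI,QI)$, the only
possible wedge extending $\nu$ is given by
$Q(\pi_x)\cdot\nu_J=\nu\cdot P(\pi_x)$. If the wedge condition holds for $J'=I$,
then for $\mu\in\sT(J,J')$ with $J'$ arbitrary,
\[ Q(\pi_x)\cdot\nu_{J'}\cdot P(\mu)=\nu\cdot P(\pi_x\cdot\mu)
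   =Q(\pi_x)\cdot Q(\mu)\cdot\nu_J , \]
and we can cancel $Q(\pi_x)$. So $\int_J\sC(PJ,QJ)$ is a joint equalizer of one
pair for each $J$.
\end{Rem}

\section{Commutation for \texorpdfstring{$\J$}{J}-ary monads}

\begin{Par}[\textbf{Theories and monads}]\label{par:monads}
For a $\V$-monad $\UU=(U,\eta,m)$ on $\uV$, let $\Kl(\UU)$ be the opposite of
its Kleisli $\V$-category. It is a theory for the system of arities $\uV$, with
\[ \Kl(\UU)(X,Y)=\uV(Y,UX),\qquad\nu\cdot\mu=m\circ U(\mu)\circ\nu,\qquad
   \upsilon(f)=\eta\circ f, \]
where $\circ$ is composition in $\uV$. Its full sub-$\V$-category on $\ob\J$ is
a $\J$-theory $\thy(\UU)$. We extend the pairings of $\J$ to strictly unital
pairings of $\uV$, so that Kronecker products in $\thy(\UU)$ are computed in
$\Kl(\UU)$. A morphism of $\V$-monads $\alpha$ induces morphisms of theories
$\Kl(\alpha)$ and $\thy(\alpha)$ with components $\uV(Y,\alpha_X)$. We identify
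$\Kl(\UU)(X,I)$ with $UX$, so that $\Kl(\alpha)_{XI}=\alpha_X$.

Henceforth $j:\J\hookrightarrow\uV$ is \textbf{eleutheric}: left Kan extensions
along $j$ of $\V$-functors $\J\to\uV$ exist and are preserved by $\uV(J,-)$ for
each $J\in\ob\J$. A $\V$-monad is \textbf{$\J$-ary} if it preserves these Kan
extensions. We use the following result \cite[\S 11, Theorem 11.8]{Alg}:
\begin{quote}
\textit{The functor $\thy$ is an equivalence from $\J$-ary monads to
$\J$-theories, and the monad corresponding to $(\sT,\tau)$ has underlying
$\V$-functor $\Lan_j\sT(\tau-,I)$.}
\end{quote}
By the universal property of Kan extensions \cite[Theorem 4.43]{Ke}, a
$\V$-natural transformation out of a $\J$-ary monad is therefore determined by
its components at objects of $\J$. The system $\J=\uV$ is eleutheric, and every
$\V$-monad is $\uV$-ary.
\end{Par}

\begin{Def}[Kock {\cite{Ko1}, \cite[4.1]{Ko2}}]
For $\mu\in UX$ and $\nu\in UY$, put $t'(\mu\otimes y)=U(-\otimes y)(\mu)$ and
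$t''(x\otimes\nu)=U(x\otimes-)(\nu)$. These strengths give two morphisms
\[ \kappa=m\circ Ut'\circ t'',\qquad\tilde\kappa=m\circ Ut''\circ t'
   \qquad:\quad UX\otimes UY\to U(X\otimes Y). \]
Morphisms of $\V$-monads $\alpha:\TT\to\UU$ and $\beta:\SSS\to\UU$
\textbf{commute} if $\alpha_X\otimes\beta_Y$ equalizes $\kappa$ and
$\tilde\kappa$ for all $X,Y\in\ob\V$.
\end{Def}

Both $\kappa$ and $\tilde\kappa$ are $\V$-natural in each variable, being built
from $m$, the action of $U$ on homs, and the closed structure of $\V$
\cite[\S 1.8]{Ke}.

\begin{Lem}[cf.\ {\cite[6.2.5]{PhD}}]\label{lem:kleisli}
Identify $XY$ with $X\otimes Y$ by the pairing. Then
$\mu*\nu=\kappa(\mu\otimes\nu)$ and $\mu\stt\nu=\tilde\kappa(\mu\otimes\nu)$ in
$\Kl(\UU)$, for $\mu\in UX$ and $\nu\in UY$.
\end{Lem}
\begin{proof}
The unit laws of $\UU$ give $\pi_y\cdot\rho=\rho(y)$ and
$\mu\cdot\upsilon(f)=U(f)(\mu)$. So the defining equation
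$\pi_y\cdot(\mu Y)=\mu\cdot q_y$ says that $(\mu Y)(y)=t'(\mu\otimes y)$, that
is, $\mu Y=t'\circ(\mu\otimes-)$. Hence
\[ \mu*\nu=\nu\cdot(\mu Y)
   =\bigl(m\circ Ut'\circ U(\mu\otimes-)\bigr)(\nu)=\kappa(\mu\otimes\nu). \]
In the same way $X\nu=t''\circ(-\otimes\nu)$, and
$\mu\stt\nu=\mu\cdot(X\nu)=\tilde\kappa(\mu\otimes\nu)$.
\end{proof}

\begin{Lem}\label{lem:extend}
Let $\alpha:\TT\to\UU$ be a morphism of $\V$-monads with $\TT$ $\J$-ary, and let
$\nu:W\to\Kl(\UU)(Y,Y')$. If $\alpha_J\perp\nu$ for all $J\in\ob\J$, then
$\alpha_X\perp\nu$ for all $X\in\ob\V$.
\end{Lem}
\begin{proof}
By \ref{lem:coord} we may replace $\nu$ by $\pi_y\cdot\nu$ and so assume that
$Y'=I$. By \ref{lem:kleisli}, $\alpha_X\perp\nu$ then says that the transposes
\[ TX\rightrightarrows\uV(W,U(X\otimes Y)) \]
of $\kappa\circ(\alpha_X\otimes\nu)$ and
$\tilde\kappa\circ(\alpha_X\otimes\nu)$ are equal. They are $\V$-natural in $X$
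and agree on $\J$, so they agree everywhere by \ref{par:monads}.
\end{proof}

\begin{Thm}\label{thm:kock}
Morphisms of $\J$-theories $A:\sT\to\sU$ and $B:\sS\to\sU$ commute if and only
if the corresponding morphisms of $\J$-ary monads $\alpha$ and $\beta$ commute.
\end{Thm}
\begin{proof}
Commutation is defined in terms of composition and $\upsilon$, so it is
invariant under isomorphism of cospans, and we may take $A=\thy(\alpha)$ and
$B=\thy(\beta)$. By \ref{cor:single}, these commute if and only if
$\alpha_X\perp\beta_Y$ for all $X,Y\in\ob\J$. Applying \ref{lem:extend} to
$\alpha$ and then, by symmetry, to $\beta$, we see that this is equivalent to
the same condition for all $X,Y\in\ob\V$. By \ref{lem:kleisli}, that is Kock's
condition.
\end{proof}

\section{\texorpdfstring{$\J$}{J}-ary and absolute commutants}

\begin{Def}
Let $\alpha:\TT\to\UU$ be a morphism of $\J$-ary monads. Its \textbf{$\J$-ary
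commutant} is the $\J$-ary monad over $\UU$ that corresponds to the commutant of
$\thy(\alpha)$. Its \textbf{absolute commutant} is the $\V$-monad over $\UU$
that corresponds to the commutant of $\Kl(\alpha)$. Each is defined when the
commutant in question exists \cite[10.8]{Cmt}.
\end{Def}

By \ref{thm:main} and \ref{thm:kock}, they are terminal among the $\J$-ary
monads, respectively all $\V$-monads, over $\UU$ that commute with $\alpha$.

\begin{Prop}\label{prop:restrict}
Suppose that $\alpha$ has an absolute commutant $\iota:\PP\to\UU$. Then each
$\iota_Y$ is monic, and $\thy(\iota)$ is the commutant of $\thy(\alpha)$. Hence
the $\J$-ary commutant exists, and it is isomorphic to $\PP$ over $\UU$ if and
only if $\PP$ is $\J$-ary.
\end{Prop}
\begin{proof}
By \ref{prop:wedge}, $\Kl(\iota)_{YY'}$ is universal among the morphisms $\nu$
into $\Kl(\UU)(Y,Y')$ with $\Kl(\alpha)\perp\nu$. In particular
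$\iota_Y=\Kl(\iota)_{YI}$ is monic. For $Y,Y'\in\ob\J$, the condition on $\nu$
is equivalent to $\thy(\alpha)\perp\nu$, by \ref{cor:single} and
\ref{lem:extend}. So, by \ref{prop:wedge} again, the commutant of $\thy(\alpha)$
exists and consists of the same subobjects of the homs of $\thy(\UU)$ as does
$\thy(\PP)$. The last claim follows because $\thy$ is an equivalence on $\J$-ary
monads.
\end{proof}

For the finite cardinals $\J=\FinCard\hookrightarrow\Set$, the $\J$-ary monads
are the finitary ones \cite[11.3]{Alg}. Recall that $U:\Set\to\Set$ is finitary
if and only if, for every set $X$, the canonical map
$\varinjlim_{n\to X}Un\to UX$ is bijective, the colimit being taken over the
filtered category $\FinCard/X$. The following lemma is folklore. The property of
$\Set$ used in its proof is called \textit{strict} local finite presentability
in \cite{AMSW}.

\begin{Lem}\label{lem:sub}
Every subfunctor $P$ of a finitary functor $U:\Set\to\Set$ is finitary.
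\end{Lem}
\begin{proof}
The map $\varinjlim Pn\to PX$ is injective, since its composite with
$PX\hookrightarrow UX$ is a filtered colimit of injections. Given $z\in PX$,
write $z=U(f)(u)$ with $f:n\to X$. Choose $e:X\to X$ with finite image and
$e\circ f=f$, by fixing the image of $f$ and sending all other points, if any,
to a single point. Factor $e$ as $X\xrightarrow{r}k\xrightarrow{g}X$ with $k$ a
finite cardinal. Then $z=U(e)(z)=P(g)(P(r)(z))$, so the map is surjective.
\end{proof}

\begin{Thm}\label{thm:finitary}
For a morphism $\alpha:\TT\to\UU$ of finitary monads on $\Set$, the absolute
commutant is finitary and coincides, over $\UU$, with the finitary commutant.
\end{Thm}
\begin{proof}
Any family of subsets of a set has an intersection, so the absolute commutant
exists by \ref{thm:main}. It is a submonad of $\UU$ by \ref{prop:restrict},
hence finitary by \ref{lem:sub}, and the last claim of \ref{prop:restrict}
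applies.
\end{proof}

\begin{Exa}[\textbf{The two commutants can differ}]\label{exa:quat}
Take $\V=\Ab$ and $\J=\{\ZZ\}$, so that the $\J$-ary monads are those of the
form $R\otimes-$ for a ring $R$. Let $R$ be the ring of quaternions with integer
coefficients, and let $\alpha$ be the identity of $R\otimes-$. Kock's two maps
multiply the factors from $R$ in the two possible orders, so by \ref{lem:extend}
the absolute commutant is
\[ PY=\{\nu\in R\otimes Y\;:\;a\nu=\nu a\ \text{ for all }a\in R\}. \]
The centre of $R$ is $P\ZZ=\ZZ$, so the $\J$-ary commutant is the identity
monad. But $R/2R$ is commutative, so $P(\ZZ/2)=R/2R$ has sixteen elements rather
than two.
\end{Exa}

\end{document}
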